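\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\title{Traces on Cartan inclusions and amenable radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbf{F}_2}
\newcommand{\Cr}{C^*_{\mathrm{red}}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\dom}{\operatorname{dom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{notations}{Notations}
\newtheorem*{mycomment}{Comment}

\begin{document}

\begin{abstract}
We determine the tracial states of every separable exact, or just locally reflexive, $C^*$-algebra with a Cartan subalgebra. They are parametrized by invariant measures together with invariant positive definite functions on the amenable radicals of the isotropy groups. When the twist is trivial, an invariant measure has a unique tracial extension if and only if almost every isotropy group has trivial amenable radical. The main step shows that local reflexivity excludes exotic completions of isotropy group algebras. Without a hypothesis of this kind the criterion is false, even for simple algebras with a unique invariant measure. We also construct a minimal groupoid with an invariant probability measure whose essential $C^*$-algebra has no trace, which answers a question of Miller and Scarparo.
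\end{abstract}

\maketitle

\section*{Introduction}

A tracial state on a $C^*$-algebra $A$ restricts, on an abelian subalgebra $B$, to a state that is invariant under the normalizers of $B$. Crytser and Nagy \cite{CrN} studied the resulting map $T(A)\to S^{\mathrm{inv}}(B)$ for regular inclusions. They proved that it is bijective under the extension property, and surjective under a weaker condition that all Cartan inclusions satisfy, and they asked when it is bijective in the second case. For graph algebras they identified the data lost by restriction as measures on the circle, which they called \emph{tags}. In this paper we identify the tags for all Cartan inclusions in separable exact $C^*$-algebras, and more generally for all locally reflexive reduced $C^*$-algebras of twisted \'etale groupoids.

Section 1 is preparatory. For an arbitrary regular inclusion it disintegrates a trace into states lying over the points of the spectrum of $B$. For full groupoid $C^*$-algebras this disintegration is due to Neshveyev \cite{Nes}; see \cite{AS} for Fell bundles.

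Section 2 determines the states over a point $x$ when $A$ is the reduced $C^*$-algebra of a twisted groupoid $G$. In the untwisted case, Christensen and Neshveyev \cite{CN} showed that these are the states of a certain completion of the group algebra of the isotropy group $G(x)$. The completion is defined through the norm of $A$ and can be exotic. They proved that it is the reduced one for partial actions and for some other graded groupoids. We prove this whenever $A$ is locally reflexive, with no structural assumption on $G$ or on the twist (Theorem \ref{nonexotic}).

Section 3 contains the main result, Theorem \ref{main}. If $A$ is locally reflexive, then its tracial states are exactly the functionals
\[
f\longmapsto\int\sum_{g\in\Rad G(x)}\chi\big(f(g)\big)\,d\mu(x),
\]
where $\mu$ is an invariant probability measure, $\Rad$ denotes the amenable radical, and $\chi$ is an invariant field of normalized positive definite functions. For the trivial twist it follows that \emph{$\mu$ has a unique tracial extension if and only if $\Rad G(x)$ is trivial almost everywhere}. Corollary \ref{question} applies this to the question of Crytser and Nagy. For the \emph{full} algebra, uniqueness is equivalent to essential freeness (\cite{Nes}, \cite{LZ}, \cite{MS}). For the reduced algebra, the role of the amenable radical was known for groups \cite{BKKO} and for crossed products (\cite{BK}, \cite{Ursu}). We work under a graded form of local reflexivity, so that actions of non-exact groups are covered as well.

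Section 4 shows that the hypotheses cannot simply be dropped. We give a Cartan inclusion in a simple $C^*$-algebra, with one invariant measure and trivial amenable radicals, whose trace space is that of $C^*(\F)$. We then show that without a conditional expectation an invariant state may have no tracial extension at all. This settles a question raised in \cite{MS}.

\section{Fields of states over abelian C*-subalgebras}

Throughout the paper $A$ is a separable $C^*$-algebra and $B=C_0(X)$ is an abelian $C^*$-subalgebra containing an approximate unit for $A$. We write $N(B)$ for the set of \emph{normalizers}, that is, of elements $n\in A$ with $nBn^*\cup n^*Bn\subset B$. The inclusion is \emph{regular} if $N(B)$ generates $A$. By \cite{Kum}, each normalizer $n$ determines a homeomorphism $\alpha_n:\{n^*n>0\}\to\{nn^*>0\}$ between open subsets of $X$, such that
\[
(n^*bn)(x)=b(\alpha_n(x))\,(n^*n)(x),\qquad (nn^*)(\alpha_n(x))=(n^*n)(x)
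\]
for $b\in B$ and $x\in\dom\alpha_n$. Let $\phi_\mu$ be the state of $B$ given by $\mu\in\operatorname{Prob}(X)$. These formulas show that $\phi_\mu(nbn^*)=\phi_\mu(n^*nb)$ holds for all $b\in B$ if and only if $\alpha_n$ preserves $\mu$. As in \cite{CrN}, $S^{\mathrm{inv}}(B)$ is the set of states for which this holds for every $n\in N(B)$.

For $x\in X$, let $S_x$ be the set of states of $A$ that extend the evaluation $ev_x$.

\begin{fact}\label{fibre}
Let $\theta\in S_x$.
\begin{itemize}
\item[(i)] $\theta(ab)=\theta(ba)=b(x)\theta(a)$ for all $a\in A$, $b\in B$.
\item[(ii)] For $n\in N(B)$, the functional $a\mapsto\theta(n^*an)$ is zero if $x\notin\dom\alpha_n$. Otherwise it is $(n^*n)(x)$ times an element of $S_{\alpha_n(x)}$.
\end{itemize}
\end{fact}

\begin{proof}
The algebra $B$ lies in the multiplicative domain of $\theta$, which gives (i). The functional in (ii) is positive, so its norm is that of its restriction to $B$. This restriction is $0$ in the first case and $(n^*n)(x)\,ev_{\alpha_n(x)}$ in the second.
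\end{proof}

\begin{definition}
A \emph{field of states} over $\mu\in\operatorname{Prob}(X)$ is a family $\theta_x\in S_x$, indexed by a conull Borel set, such that $x\mapsto\theta_x(a)$ is Borel for every $a\in A$. Fields that agree almost everywhere are identified. If $\alpha_n$ preserves $\mu$, the field is called \emph{$n$-equivariant} if, for almost every $x\in\dom\alpha_n$,
\[
\forall\,a\in A:\quad\theta_x(n^*an)=(n^*n)(x)\,\theta_{\alpha_n(x)}(a).
\]
\end{definition}

\begin{theorem}\label{disint}
Assume that $N_0\subset N(B)$ and $B$ together generate $A$. The formula $\tau=\int\theta_x\,d\mu(x)$ gives a bijection between $T(A)$ and the set of pairs consisting of a measure $\mu\in\operatorname{Prob}(X)$ preserved by all $\alpha_n$, $n\in N_0$, and a field of states over $\mu$ that is $n$-equivariant for all $n\in N_0$.
\end{theorem}

\begin{proof}
Let $\tau\in T(A)$ and write $\tau|_B=\phi_\mu$. Every $\alpha_n$ preserves $\mu$. Since $|\tau(ab)|\le\|a\|\int|b|\,d\mu$, there is a linear contraction $\Phi:A\to L^\infty(X,\mu)$ with $\tau(ab)=\int\Phi(a)b\,d\mu$, and $\Phi(b)=b$ for $b\in B$. Choose Borel representatives of $\Phi(a)$ for $a$ in a countable dense $\mathbb{Q}(i)$-subspace of $A$ that contains a dense subset of $B$. For almost every $x$, the map $a\mapsto\Phi(a)(x)$ extends to a contractive linear functional $\theta_x$ on $A$ that restricts to $ev_x$. Such a functional is a state. So $\tau$ is the integral of a field of states. The field is unique, because Fact \ref{fibre} forces $\tau(ab)=\int b(x)\theta_x(a)\,d\mu(x)$.

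Now let $\tau$ be the integral of any field over a measure $\mu$ preserved by $\alpha_n$. For $a\in A$ and $b\in B$, Fact \ref{fibre} and a change of variables give
\begin{align*}
\tau(n^*abn)&=\int_{\dom\alpha_n}b(\alpha_n(x))\,\theta_x(n^*an)\,d\mu(x),\\
\tau(abnn^*)&=\int_{\dom\alpha_n}b(\alpha_n(x))\,(n^*n)(x)\,\theta_{\alpha_n(x)}(a)\,d\mu(x).
\end{align*}
Hence the field is $n$-equivariant if and only if
\begin{equation}\label{half}
\forall\,a\in A:\quad\tau(n^*an)=\tau(ann^*).
\end{equation}
Every trace satisfies \eqref{half}. Conversely, assume \eqref{half} for all $n\in N_0$. The centralizer $Z_\tau=\{m:\tau(ma)=\tau(am)\ \forall\,a\in A\}$ is a $C^*$-subalgebra, and it contains $B$ by Fact \ref{fibre}. Applying \eqref{half} to $nba$, with $b\in B$, we get
\[
\tau(a\,nn^*nb)=\tau(n^*nb\,an)=\tau(nba\,nn^*)=\tau(nn^*nb\,a).
\]
So $nn^*nb\in Z_\tau$. As $n$ is a norm limit of such elements, $Z_\tau=A$.
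\end{proof}

\section{State extensions in the twisted groupoid framework}

In this section and the next, $G$ is a second countable, locally compact, Hausdorff, \'etale groupoid with unit space $X$. A \emph{twist} over $G$ is a Fell line bundle $L=(L_\gamma)_{\gamma\in G}$. Its unit vectors form a groupoid $\Sigma$, which is a central extension of $G$ by $\T$, and we denote the quotient map by $e\mapsto\dot e$. The convolution algebra $C_c(G,L)$ acts by left multiplication on the Hilbert space
\[
H=\bigoplus_{\gamma\in G}L_\gamma,
\]
and its closure is $A=\Cr(G,L)$. Restriction of sections to $X$ extends to a conditional expectation $\E:A\to B=C_0(X)$, and $\langle e|ae\rangle=\E(a)(r(\dot e))$ for all $e\in\Sigma$. By Renault's theorem \cite{Ren08}, every Cartan inclusion in a separable $C^*$-algebra has this form.

A continuous section $n$ with compact support in an open bisection is called an \emph{elementary normalizer}. These sections span $C_c(G,L)$ and satisfy $\|n\|=\|n\|_\infty$. A measure on $X$ is \emph{invariant} if all the corresponding maps $\alpha_n$ preserve it. A \emph{lift} of $e\in\Sigma$ is an elementary normalizer $n$ with $n(\dot e)=e$. There are lifts of norm one supported in any given neighborhood of $\dot e$.

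\begin{notations}
For $x\in X$, let $G(x)$ be the isotropy group and $\Sigma(x)$ its preimage in $\Sigma$. The group $\Sigma(x)$ acts by left multiplication on $H_x=\bigoplus_{g\in G(x)}L_g$. The resulting unitaries $\lambda(e)$ generate the reduced twisted group $C^*$-algebra $\Cr(G(x),L)$. Compression from $H$ to $H_x$ is a completely positive contraction
\[
\kappa_x:A\to\Cr(G(x),L),
\]
which sends $b\in B$ to $b(x)1$ and any lift of $e\in\Sigma(x)$ to $\lambda(e)$. In particular $\psi\circ\kappa_x\in S_x$ for every state $\psi$ of $\Cr(G(x),L)$.
\end{notations}

\begin{lemma}[{compare to \cite[Lemma 2.5]{CN}}]\label{hat}
For each $\theta\in S_x$ there is a unique function $\hat\theta:\bigcup_{g\in G(x)}L_g\to\mathbb{C}$, linear on each fiber, such that
\[
\forall\,f\in C_c(G,L):\quad\theta(f)=\sum_{g\in G(x)}\hat\theta\big(f(g)\big).
\]
It is positive definite on $\Sigma(x)$.
\end{lemma}

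\begin{proof}
Let $h\in C_c(X)$ satisfy $0\le h\le1$ and $h(x)=1$. If an elementary normalizer $n$ vanishes on $G(x)$, then $\|hnh\|_\infty\to0$ as the support of $h$ shrinks to $x$. Hence $\theta(n)=\theta(hnh)=0$. If $n$ and $n'$ are lifts of the same $e\in\Sigma(x)$ and $h$ has small support, then $h(n-n')$ is an elementary normalizer vanishing on $G(x)$. So $\hat\theta(e)=\theta(n)$ is well defined. The formula holds for elementary normalizers, hence for all $f$. Finally, if $n$, $n'$ lift $e,e'\in\Sigma(x)$, then $\hat\theta(e^{-1}e')=\theta(n^*n')$, which gives positive definiteness.
\end{proof}

\begin{corollary}\label{fields}
The tracial states of $A$ correspond bijectively to the pairs formed by an invariant measure $\mu\in\operatorname{Prob}(X)$ and a field of states over $\mu$ such that, for almost every $x$,
\begin{equation}\label{conj}
\hat\theta_{r(\dot v)}(vev^{-1})=\hat\theta_x(e)\quad\text{for all $e\in\Sigma(x)$ and $v\in\Sigma$ with $s(\dot v)=x$.}
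\end{equation}
\end{corollary}

\begin{proof}
If $n$ lifts $v$ and $m$ lifts $vev^{-1}$, then $n^*mn$ lifts $e$. By Fact \ref{fibre} and Lemma \ref{hat}, equivariance under $n$ at the point $x$ is therefore equivalent to \eqref{conj} for this $v$. Countably many elementary normalizers suffice to cover $G$ by their open supports, so Theorem \ref{disint} applies.
\end{proof}

It remains to find out which positive definite functions occur as $\hat\theta$. A unital $C^*$-algebra $D$ is \emph{locally reflexive} if the inclusion of each finite-dimensional operator system in $D^{**}$ is a point-weak$^*$ limit of completely positive contractions into $D$. A non-unital algebra is locally reflexive if its unitization is. Below, $\otimes$ denotes the minimal tensor product.

\begin{fact}[{\cite{EH}; see \cite[Chapter 9]{BO}}]\label{lr}
Let $D$ and $C$ be unital, with $D$ locally reflexive. Then the canonical $*$-homomorphism from the algebraic tensor product $D^{**}\odot C$ to $(D\otimes C)^{**}$ is continuous for the minimal norm. In particular, each state of $D\otimes C$ extends to a state of $D^{**}\otimes C$ that is normal on $D^{**}\otimes1$.
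\end{fact}

Local reflexivity passes to quotients, and by a theorem of Kirchberg all exact $C^*$-algebras are locally reflexive \cite[Chapter 9]{BO}. A non-exact example is given in \cite{ZD}.

We write $\tilde A=A+\mathbb{C}1\subset\mathcal{B}(H)$ and extend $\E$ and $\kappa_x$ unitally to $\tilde A$.

\begin{lemma}\label{slice}
Assume $A$ is locally reflexive. Let $C$ be a unital $C^*$-algebra and $\Theta$ a state of $\tilde A\otimes C$ with $\Theta(a\otimes1)=\E(a)(x)$ for all $a$. Then there is a state $\Theta'$ of $\Cr(G(x),L)\otimes C$ such that
\[
\forall\,a\in\tilde A,\ c\in C:\quad\Theta(a\otimes c)=\Theta'\big(\kappa_x(a)\otimes c\big).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the representation of $\tilde A$ on the invariant subspace $\bigoplus_{s(\gamma)=x}L_\gamma$ of $H$, extended normally to $\tilde A^{**}$. Let $z\in\tilde A^{**}$ be the central projection with $\ker\pi=(1-z)\tilde A^{**}$, and let $p\in B^{**}$ be the projection corresponding to $\{x\}$. Put $P=zp$. Then $\pi(P)$ is the projection onto $H_x$. So $\pi$ identifies $P\tilde A^{**}P$ with a von Neumann algebra $M$ on $H_x$, and $PaP$ with $\kappa_x(a)$. In particular $M\supset\Cr(G(x),L)$.

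Extend $\Theta$ to $\tilde A^{**}\otimes C$ as in Fact \ref{lr}. On $\tilde A^{**}\otimes1$ it is the vector state of $\pi$ given by the unit $1_x\in L_x\subset H_x$. Thus $\Theta(P\otimes1)=1$, and so $\Theta(a\otimes c)=\Theta(PaP\otimes c)$. Let $\Theta'$ be the restriction of $\Theta$ to
\[
\Cr(G(x),L)\otimes C\subset M\otimes C\cong P\tilde A^{**}P\otimes C.\qedhere
\]
\end{proof}

Lemma \ref{slice} concerns only the distinguished state $ev_x\circ\E\in S_x$. To reach an arbitrary $\theta\in S_x$, we encode it in a state on a triple tensor product whose three marginals are all the distinguished one.

\begin{theorem}\label{nonexotic}
If $A=\Cr(G,L)$ is locally reflexive, then for every $x\in X$ the map $\psi\mapsto\psi\circ\kappa_x$ is a bijection from the state space of $\Cr(G(x),L)$ onto $S_x$.
\end{theorem}

\begin{proof}
Write $D=\Cr(G(x),L)$. The map is injective because $\kappa_x$ has dense range. To prove surjectivity, fix $\theta\in S_x$ and extend it to a state $\theta'$ of $\mathcal{B}(H)$.

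We use a bar for conjugate Hilbert spaces and for the corresponding vectors and operators. The conjugate algebra $\overline A=\Cr(G,\overline L)$ is again locally reflexive. Define an isometry
\[
W:H\to H\otimes\overline H\otimes H,\qquad We=e\otimes\bar e\otimes e\quad(e\in\Sigma).
\]
This is linear on each $L_\gamma$, since $z\bar zz=z$ for $z\in\T$. Distinct fibers $L_\gamma$ are orthogonal, so for $a\in\tilde A$ we have
\begin{equation}\label{marginals}
W^*(a\otimes1\otimes1)W=W^*(1\otimes1\otimes a)W=\E(a),\qquad W^*(1\otimes\bar a\otimes1)W=\E(a)^*.
\end{equation}
If $n$ is an elementary normalizer and $e\in\Sigma$, then $ne=te'$ for some $t\ge0$ and $e'\in\Sigma$, and $nn^*ne=t^3e'$. Hence
\begin{equation}\label{cube}
(n\otimes\bar n\otimes n)W=Wnn^*n.
\end{equation}

Consider the state $\Theta(T)=\theta'(W^*TW)$ on $\tilde A\otimes\overline{\tilde A}\otimes\tilde A$. By \eqref{marginals} it satisfies the hypothesis of Lemma \ref{slice} in each of the three variables. Applying the lemma in one variable does not change the marginals in the others. After three applications we obtain a state $\Theta'$ of $D\otimes\overline D\otimes D$ with
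\[
\Theta(a\otimes\bar b\otimes c)=\Theta'\big(\kappa_x(a)\otimes\overline{\kappa_x(b)}\otimes\kappa_x(c)\big).
\]
If $n$ lifts $e\in\Sigma(x)$, then so does $nn^*n$. Thus \eqref{cube} gives
\begin{equation}\label{recover}
\Theta'\big(\lambda(e)\otimes\overline{\lambda(e)}\otimes\lambda(e)\big)=\theta(nn^*n)=\hat\theta(e).
\end{equation}

We finish with Fell's absorption principle. The unitary $u_{\dot e}=\overline{\lambda(e)}\otimes\lambda(e)$ depends only on $\dot e$, and $u$ is a representation of $G(x)$. Define a unitary $U$ on $H_x\otimes(\overline{H_x}\otimes H_x)$ by $U(\xi\otimes\eta)=\xi\otimes u_g\eta$ for $\xi\in L_g$. Then $U(\lambda(e)\otimes1)U^*=\lambda(e)\otimes u_{\dot e}$. So $d\mapsto U(d\otimes1)U^*$ is a unital $*$-homomorphism $D\to D\otimes\overline D\otimes D$. Its composition $\psi$ with $\Theta'$ is a state of $D$, and $\psi(\lambda(e))=\hat\theta(e)$ by \eqref{recover}. By Lemma \ref{hat}, $\theta=\psi\circ\kappa_x$.
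\end{proof}

\begin{mycomment}
Testing local reflexivity on diagonal vector states is the idea behind its failure for $C^*(\F)$, which goes back to Wassermann (see \cite{EH}, \cite{BO}). Sako \cite{Sako} used local reflexivity in a related way for uniform Roe algebras.

For the trivial twist, Theorem \ref{nonexotic} and \cite[Proposition 2.3]{CN} show that the completion $C^*_e(G(x))$ of Christensen and Neshveyev equals $\Cr(G(x))$ for every $x$. Two known results therefore become explicit when $\Cr(G)$ is locally reflexive. By \cite[Proposition 3.1]{CN}, a state of $C^*(G)$ centralized by $B$, such as a KMS state for a cocycle, factors through $\Cr(G)$ if and only if almost all states in its field factor through the algebras $\Cr(G(x))$. By \cite[Theorem B]{Bol}, if $G$ is minimal and $X$ is compact, then $\Cr(G)$ is simple if and only if a single isotropy group is $C^*$-simple. Whether one such group suffices in general is left open in \cite{Bol}.
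\end{mycomment}

\section{Tracial states via amenable radicals}

The \emph{amenable radical} $\Rad\Gamma$ of a discrete group $\Gamma$ is its largest amenable normal subgroup. We denote the left regular representation by $\lambda_\Gamma$. We use Haagerup's sharpening of the unique trace theorem of \cite{BKKO}, together with a standard estimate.

\begin{fact}\label{powers}
Let $\Gamma$ be a discrete group.
\begin{itemize}
\item[(i)] {\rm(\cite[Theorem 4.3]{Haa})} If $t\notin\Rad\Gamma$, then $0$ is in the norm-closed convex hull of $\{\lambda_\Gamma(sts^{-1}):s\in\Gamma\}$.
\item[(ii)] Let $T_1,\dots,T_k$ be contractions on a Hilbert space $\bigoplus_{s\in\Gamma}K_s$, with $T_iK_s\subset K_{t_is}$ for all $s$. Then $\|\sum_ic_iT_i\|\le\|\sum_ic_i\lambda_\Gamma(t_i)\|$ for all $c_i\ge0$.
\end{itemize}
\end{fact}

Part (ii) follows from the inequality $|\langle\eta|T_i\xi\rangle|\le\sum_s\|\eta_{t_is}\|\,\|\xi_s\|$.

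\begin{definition}
We call $(G,L)$ \emph{tame} if there is a continuous homomorphism $c$ from $G$ to a discrete group $\Lambda$, such that $\Cr(c^{-1}(\Lambda_1),L)$ is locally reflexive for every amenable subgroup $\Lambda_1\le\Lambda$.
\end{definition}

If $\Cr(G,L)$ is locally reflexive, then $(G,L)$ is tame, with $\Lambda$ trivial. The transformation groupoid of an action of any countable group $\Lambda$ is also tame, for every twist. Indeed, the groupoids $c^{-1}(\Lambda_1)$ are then amenable, so their twisted algebras are nuclear \cite{Tak}.

\begin{proposition}\label{vanish}
Assume $(G,L)$ is tame. Let $\theta\in S_x$ be such that $\hat\theta$ is invariant under conjugation in $\Sigma(x)$. Then $\hat\theta(e)=0$ whenever $\dot e\notin\Rad G(x)$.
\end{proposition}

\begin{proof}
Put $\Gamma=G(x)$, $\Lambda_1=\Rad c(\Gamma)$, $G_1=c^{-1}(\Lambda_1)$ and $\Gamma_1=G_1(x)$. The group $\Gamma_1$ is normal in $\Gamma$ and $\Rad\Gamma_1$ is characteristic in $\Gamma_1$, so $\Rad\Gamma_1\subset\Rad\Gamma$. Fix $e\in\Sigma(x)$ with $\dot e\notin\Rad\Gamma$, and fix $\varepsilon>0$.

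Suppose first that $\dot e\notin\Gamma_1$. By Fact \ref{powers}(i) for $c(\Gamma)$, there are conjugates $e_i$ of $e$ in $\Sigma(x)$ and convex coefficients $c_i$ with $\|\sum_ic_i\lambda_\Lambda(c(\dot e_i))\|<\varepsilon$. Choose lifts $n_i$ of $e_i$ of norm one, such that $c$ is constant on the support of each. The space $H$ is graded over $\Lambda$ by $c$, so Fact \ref{powers}(ii) gives
\[
|\hat\theta(e)|=\Big|\theta\Big(\sum_ic_in_i\Big)\Big|<\varepsilon.
\]

Suppose now that $\dot e\in\Gamma_1$. As $G_1$ is an open subgroupoid containing $X$, the algebra $\Cr(G_1,L)$ is a subalgebra of $A$ containing $B$. It is locally reflexive. Theorem \ref{nonexotic}, applied to the restriction of $\theta$, gives a state $\psi$ of $\Cr(\Gamma_1,L)$ with $\psi\circ\lambda=\hat\theta$ over $\Gamma_1$. Since $\dot e\notin\Rad\Gamma_1$, there are conjugates $e_i$ of $e$ and convex coefficients $c_i$ with $\|\sum_ic_i\lambda_{\Gamma_1}(\dot e_i)\|<\varepsilon$. Fact \ref{powers}(ii), for the space $\bigoplus_{g\in\Gamma_1}L_g$, gives
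\[
|\hat\theta(e)|=\Big|\psi\Big(\sum_ic_i\lambda(e_i)\Big)\Big|<\varepsilon.\qedhere
\]
\end{proof}

Let $R=\bigcup_x\Rad G(x)$. This set is invariant under conjugation in $G$, and it is Borel. To see this, cover $G$ by countably many open bisections $U_i$, and let $g_i(x)$ be the element of $U_i\cap G(x)$, or $x$ if there is none. The maps $g_i$ are Borel and enumerate $G(x)$. An element $g\in G(x)$ belongs to $R$ if and only if its normal closure satisfies F\o lner's condition. This is a countable combination of equalities and inequalities between words in $g$ and the $g_i(x)$.

We write $\Sigma_R$ and $\Sigma_R(x)$ for the preimages in $\Sigma$ of $R$ and of $\Rad G(x)$.

\begin{definition}
Let $\mu\in\operatorname{Prob}(X)$ be invariant. A \emph{radical tag} on $\mu$ is a Borel function $\chi:\Sigma_R\to\mathbb{C}$ such that, for almost every $x$:
\begin{itemize}
\item[{\sc(a)}] $\chi$ is positive definite on $\Sigma_R(x)$, with $\chi(1_x)=1$ and $\chi(ze)=z\chi(e)$ for $z\in\T$;
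\item[{\sc(b)}] $\chi(vev^{-1})=\chi(e)$ for all $e\in\Sigma_R(x)$ and $v\in\Sigma$ with $s(\dot v)=x$.
\end{itemize}
We extend $\chi$ linearly to the fibers $L_g$, $g\in R$, and identify two tags that agree over almost every $x$. The \emph{canonical tag} is the one that vanishes over $R\smallsetminus X$.
\end{definition}

\begin{theorem}\label{main}
For every twisted groupoid $(G,L)$, the formula
\begin{equation}\label{formula}
\tau_{(\mu,\chi)}(f)=\int_X\ \sum_{g\in\Rad G(x)}\chi\big(f(g)\big)\,d\mu(x),\qquad f\in C_c(G,L),
\end{equation}
defines an injective map from the set of radically tagged invariant probability measures into $T(\Cr(G,L))$. If $(G,L)$ is tame, in particular if $\Cr(G,L)$ is exact or locally reflexive, then this map is a bijection.
\end{theorem}

\begin{proof}
Let $\chi$ be a radical tag on $\mu$. For almost every $x$, condition {\sc(a)} makes $\chi$ a state of the full twisted group $C^*$-algebra of $\Rad G(x)$. By amenability this algebra equals the reduced one. Compose this state with the canonical expectation $\Cr(G(x),L)\to\Cr(\Rad G(x),L)$ and with $\kappa_x$. We obtain $\theta_x\in S_x$ such that $\hat\theta_x$ is the extension of $\chi$ by zero. These states form a field, because $R$ and $\chi$ are Borel, and {\sc(b)} gives \eqref{conj}. The first assertion now follows from Corollary \ref{fields}.

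Assume $(G,L)$ is tame. Let $\tau$ be a tracial state, with measure $\mu$ and field $(\theta_x)$. By \eqref{conj} and Proposition \ref{vanish}, the function $\hat\theta_x$ is supported on $\Sigma_R(x)$ for almost every $x$. Put $\chi(e)=\hat\theta_x(e)$ for $e\in\Sigma_R(x)$, and use the canonical tag where the field is undefined. The function $\chi$ is Borel, since $\hat\theta_x(n(g))=\theta_x(n)$ whenever $n$ is elementary, $g\in G(x)$ and $n(g)\ne0$. So $\chi$ is a radical tag, and $\tau=\tau_{(\mu,\chi)}$ by Lemma \ref{hat}.
\end{proof}

The canonical tag gives the trace $\phi_\mu\circ\E$. In particular, $S^{\mathrm{inv}}(B)$ consists of the states $\phi_\mu$ with $\mu$ invariant.

\begin{corollary}\label{unique}
Let $(G,L)$ be tame and let $\mu\in\operatorname{Prob}(X)$ be invariant. Consider the conditions:
\begin{itemize}
\item[(i)] $\Rad G(x)$ is trivial for $\mu$-almost every $x$;
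\item[(ii)] $\phi_\mu\circ\E$ is the only tracial state of $\Cr(G,L)$ that extends $\phi_\mu$.
\end{itemize}
Then {\rm(i)} implies {\rm(ii)}. If the twist is trivial, the two conditions are equivalent.
\end{corollary}

\begin{proof}
Under (i) the only tag is the canonical one. If $\Sigma=G\times\T$, then $\chi(g,z)=z$ is a radical tag, and it is canonical only when (i) holds.
\end{proof}

We now return to the setting in which the question was posed in \cite[Section 3]{CrN}. An inclusion $B\subset A$ has the \emph{almost extension property} if $S_x$ is a singleton for a dense set of points $x$. It has the \emph{conditional} almost extension property if in addition there is a conditional expectation $\E:A\to B$, not necessarily faithful.

\begin{corollary}\label{question}
Let $B\subset A$ be a regular inclusion with the conditional almost extension property, with $A$ locally reflexive. Then $J=\{a:\E(a^*a)=0\}$ is an ideal and $B\subset A/J$ is a Cartan inclusion. Let $(G,L)$ be its twisted groupoid. The map
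\[
S^{\mathrm{inv}}(B)\ni\phi\longmapsto\phi\circ\E\in T(A)
\]
is surjective if and only if
\begin{itemize}
\item[(i)] $J$ has no tracial state, and
\item[(ii)] every radical tag on every invariant probability measure is canonical.
\end{itemize}
When $L$ is trivial, {\rm(ii)} says that $\{x:\Rad G(x)\ne\{x\}\}$ is null for every invariant probability measure.
\end{corollary}

\begin{proof}
The set $J$ is a closed left ideal. By \cite[Lemma 3.2]{CrN} we have $\E(n^*an)=n^*\E(a)n$ for all $n\in N(B)$, so $J$ is two-sided. The inclusion $B\subset A/J$ is regular and has the almost extension property, and $\E$ induces a faithful expectation on it. Let $a\in A/J$ be self-adjoint and commute with $B$. If $ev_x$ has only one state extension, then $ev_x\circ\E$ is a character of the abelian algebra $C^*(B,a)$, so $\E\big((a-\E(a))^2\big)(x)=0$. By density and faithfulness, $a=\E(a)$. Hence $B$ is maximal abelian in $A/J$, and the inclusion is Cartan.

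The displayed map is well defined by \cite[Corollary 3.3]{CrN}, and it is surjective if and only if $\tau=\tau\circ\E$ for all $\tau\in T(A)$. A tracial state of $J$ extends to a tracial state of $A$ for which this fails, because $\E(J)=0$. If $J$ has no tracial state, then $T(A)=T(A/J)$. As $A/J$ is locally reflexive, Theorem \ref{main} and Corollary \ref{unique} finish the proof.
\end{proof}

\begin{example}
The path groupoid of a directed graph has a nuclear $C^*$-algebra, and its invariant probability measures are given by the normalized graph traces \cite[Section 4]{CrN}. The isotropy is $\Z$ at eventually periodic paths and trivial elsewhere, and there are only countably many such paths. So a radical tag is a choice of one probability measure on $\T$ for each orbit of eventually periodic paths that has positive mass. These are the consistent cyclical tags of Crytser and Nagy, and Theorem \ref{main} reduces to their description of the traces on a graph algebra.
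\end{example}

\begin{example}
For a non-trivial twist, (ii) does not imply (i) in Corollary \ref{unique}. Let $\Z^2$ act by translation on its one-point compactification, and twist by the cocycle of an irrational rotation algebra. The inclusion is Cartan, and the ambient algebra is an extension of the rotation algebra by the compact operators. It has a unique tracial state, although the invariant measure sits at a point with isotropy $\Z^2$.
\end{example}

\section{Two minimal groupoids}

It is natural to ask whether Theorem \ref{main} holds without tameness. The groupoids of \cite{HLS} and \cite{Wil} show that it can fail at an invariant point \cite[Example 3.2]{CN}. The next result shows that minimality and simplicity do not help. A minimal groupoid with an exotic isotropy completion was constructed by Boldrini \cite{Bol}; here we need the exotic points to carry an invariant measure. We obtain this by repeating the example from \cite{CN} at every level of a UHF algebra, in the spirit of \cite{Dad}.

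\begin{theorem}\label{wild}
There is a minimal, second countable, Hausdorff \'etale groupoid $G$ on the Cantor set $X$ with the following properties.
\begin{itemize}
\item[(i)] $\Cr(G)$ is simple and $C(X)$ is a Cartan subalgebra.
\item[(ii)] There is exactly one invariant probability measure.
\item[(iii)] Every isotropy group is trivial or isomorphic to $\F$, so all amenable radicals are trivial.
\item[(iv)] $T(\Cr(G))$ is affinely homeomorphic to the trace space of the full group $C^*$-algebra $C^*(\F)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $N_n\le\F$ be the intersection of all normal subgroups of index at most $n$, and put $Q_n=\F/N_n$. The $N_n$ decrease to the trivial group. The regular representations $\lambda_{Q_n}$ form a faithful family of representations of $C^*(\F)$ (\cite{LS}; see \cite[Lemma 2.8]{Wil}). Choose finite sets $F_n\supset Q_n$ with $|Q_n|/|F_n|\le2^{-n}$. Let $X=\prod_{n\ge1}F_n$, and let $\mu$ be the product of the uniform measures. Call the coordinate $n$ of a sequence $x$ \emph{active} if $x_n\in Q_n$.

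For each $k$, let $\F$ act on $\prod_{n>k}F_n$ by left translation in the first active coordinate, fixing the sequences that have none. This is an action by homeomorphisms. For $v,w\in F_1\times\dots\times F_k$ and $g\in\F$, define a homeomorphism between cylinder sets by
\[
T_{v,g,w}(wy)=v\,g(y).
\]
For $a\in F_{k+1}$, its restriction to the cylinder of $wa$ is $T_{va,g,wa}$ if $a\notin Q_{k+1}$, and $T_{v(ga),1,wa}$ if $a\in Q_{k+1}$. Also $T_{u,h,v}T_{v,g,w}=T_{u,hg,w}$. Hence the germs of these maps form a second countable \'etale groupoid $G$. Its orbits are the classes of the tail equivalence relation $\mathcal{R}$, and all the maps preserve $\mu$. So $G$ is minimal and (ii) holds.

Suppose $T_{v,g,w}$ fixes $x=wy$, so that $v=w$. If $y$ has a first active coordinate $n$, then $g\in N_n$ and the map is the identity near $x$. Suppose instead that $y$ has no active coordinate and $g\ne1$. Choose $l\ge k$ with $g\notin N_l$. On the cylinder of $x_1\dots x_l$, the map moves every point that has an active coordinate beyond $l$. These points are dense in the cylinder, so none of the germs of the map there is a unit. It follows that the unit space is closed, that is, $G$ is Hausdorff.

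Let $X_0$ be the set of points with finitely many active coordinates. By the Borel--Cantelli lemma, $\mu(X_0)=1$. The previous paragraph shows that the points outside $X_0$ have trivial isotropy. They are dense, so (i) follows from \cite[Proposition II.4.6]{Ren80} and \cite{Ren08}. It also shows that a germ at $x\in X_0$ determines the element $g$ in any representative $T_{v,g,w}$ for which $k$ exceeds all active coordinates of $x$. This gives a Borel isomorphism
\begin{equation}\label{product}
G|_{X_0}\cong\mathcal{R}|_{X_0}\times\F,
\end{equation}
and (iii) follows.

Fix $x\in X_0$. We claim that every normalized positive definite function on $\F\cong G(x)$ has the form $\hat\theta$ with $\theta\in S_x$. The set of functions $\hat\theta$ is convex and compact, and the family $(\lambda_{Q_m})$ is faithful. So it suffices to treat a function $\chi(g)=\langle\xi|\lambda_{Q_m}(g)\xi\rangle$ with $\xi$ a unit vector. Let $k$ exceed all active coordinates of $x$, put $w=x_1\dots x_k$, and let $u_g\in C_c(G)$ be the indicator function of the set of germs of $T_{w,g,w}$. For $n>\max(k,m)$, choose $y\in\prod_{j>n}Q_j$. The points
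\[
x_1\dots x_{n-1}\,q\,y,\qquad q\in Q_n,
\]
lie in one orbit with trivial isotropy, and $\Cr(G)$ acts on the $\ell^2$-space of that orbit. On the span of these points, $u_g$ acts as $\lambda_{Q_n}(g)$. Since $\lambda_{Q_n}$ contains $\lambda_{Q_m}$, this span contains a unit vector whose state $\theta_n$ satisfies $\theta_n(u_g)=\chi(g)$ for all $g$. Any cluster point $\theta$ of $(\theta_n)$ lies in $S_x$ and has $\hat\theta=\chi$. This proves the claim.

In the coordinates \eqref{product}, condition \eqref{conj} says that $\hat\theta_x$ is a class function on $\F$ which depends only on the tail class of $x$. By the zero--one law it is then almost surely independent of $x$. By Corollary \ref{fields} and the claim,
\[
\chi\longmapsto\Big(f\mapsto\int_{X_0}\sum_{g\in G(x)}f(g)\chi(g)\,d\mu(x)\Big)
\]
is an affine bijection $T(C^*(\F))\to T(\Cr(G))$. It is continuous by dominated convergence, and both spaces are compact and metrizable.
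\end{proof}

\begin{mycomment}
Let $G'$ be the product of the UHF groupoid $\mathcal{R}$ with the transformation groupoid of $\F$ acting on its one-point compactification. It gives a Cartan inclusion in an exact algebra, with $\mu\times\delta_\infty$ as its only invariant probability measure. By Corollary \ref{unique}, $\Cr(G')$ has a unique tracial state. By \eqref{product}, $G$ and $G'$ are isomorphic as measured groupoids. So for general Cartan inclusions, even untwisted ones, \emph{no} condition on the measured groupoid can characterize uniqueness of the tracial extension.
\end{mycomment}

Our last result concerns the conditional expectation, which in groupoid terms is the Hausdorff condition. For a non-Hausdorff \'etale groupoid, restriction to the unit space gives a positive contraction $\E$ from $C^*(G)$ to the bounded Borel functions on $X$. The \emph{essential} $C^*$-algebra $C^*_{\mathrm{ess}}(G)$ is the quotient of $C^*(G)$ by the ideal of those $a$ for which $\E(a^*a)$ vanishes off a meager set (\cite{KM}, \cite{MS}). Miller and Scarparo \cite{MS} gave sufficient conditions for an invariant measure to extend to a trace on this algebra, and left open whether an extension always exists. Our counterexample is built from Thompson's group $V$. It is suggested by the fact that the natural representation of $V$ generates $\mathcal{O}_2$ \cite{HO}.

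\begin{theorem}\label{traceless}
There is a minimal, second countable groupoid of germs $G$ on the Cantor set $X$ which has an invariant probability measure $\mu$, and for which $A=C^*_{\mathrm{ess}}(G)$ is simple and has no tracial state. The inclusion $C(X)\subset A$ is regular and has the almost extension property, and $S^{\mathrm{inv}}(C(X))=\{\phi_\mu\}$.
\end{theorem}

\begin{proof}
Let $\mathcal{C}=\{0,1\}^{\mathbb{N}}$ with the fair coin measure $\nu$. The group $V$ consists of the homeomorphisms of $\mathcal{C}$ that are locally of the form $\alpha\xi\mapsto\beta\xi$, for finite words $\alpha,\beta$. Where $g$ has this form, put $\ell(g,\alpha\xi)=|\alpha|-|\beta|$. The action $g(\xi,n)=(g\xi,n+\ell(g,\xi))$ of $V$ on $\mathcal{C}\times\Z$ preserves $\nu\times\sum_n2^{-n}\delta_n$. Let $Y$ be the one-point compactification of $\mathcal{C}\times\{2,3,\dots\}$, and put
\[
X=Y\times\mathcal{C},\qquad\mu=\Big(\tfrac12\delta_\infty+\nu\times\sum_{n\ge2}2^{-n}\delta_n\Big)\times\nu.
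\]
Each function $\ell(g,\cdot)$ is bounded. So $g$ defines a $\mu$-preserving homeomorphism $\tilde g$ between clopen subsets of $X$: it acts on the first factor wherever the result lies in $Y$, and it fixes $K=\{\infty\}\times\mathcal{C}$ pointwise.

We next identify $(X,\mu)$ with $(\mathcal{C},\nu)$, by the argument for good measures in \cite{Akin}. Every clopen set has dyadic measure. A non-empty clopen set $U$ contains a cylinder $U_0$ disjoint from $K$, and $U\smallsetminus U_0$ splits into clopen pieces of measure less than $\mu(U_0)$. Taking some of these pieces and a suitable part of $U_0$, we find clopen subsets of $U$ of any dyadic measure up to $\mu(U)$. Hence every clopen partition can be refined to one whose atoms all have the same measure $2^{-l}$. A refining sequence of such partitions with mesh tending to zero gives a measure-preserving homeomorphism $X\cong\mathcal{C}$. Transporting the odometer, we obtain a minimal homeomorphism $S$ of $X$ whose only invariant probability measure is $\mu$.

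Let $G$ be the groupoid of germs of the countable inverse semigroup $\mathcal{S}$ generated by $S$ and the maps $\tilde g$. It is minimal, and $\mu$ is its only invariant probability measure. The set $\Omega$ of points with trivial isotropy is invariant and comeager, and it is disjoint from $K$. For $a\in C^*(G)$, the function $\E(a)$ is continuous at every point of $\Omega$, as one checks on functions supported in a bisection. So $\E(a^*a)$ vanishes off a meager set if and only if it vanishes on $\Omega$. Therefore $A$ is the algebra on $\ell^2(\Omega)$ densely spanned by the operators $bu_s$, where $b\in C(X)$ and $u_s$ is the partial isometry induced by $s\in\mathcal{S}$. It is simple by \cite[Theorem 7.26]{KM}, since $G$ is minimal and topologically free.

The inclusion $C(X)\subset A$ is clearly regular. For $x\in\Omega$ and $\theta\in S_x$, Fact \ref{fibre} gives $\theta(u_s)=1$ if $s$ fixes $x$ and $\theta(u_s)=0$ otherwise. This proves the almost extension property. Let $n$ be a normalizer and $y=\alpha_n(x)$. If $h,h'$ are bump functions at $y$ and $x$, then $\|hnh'\|^2\ge(n^*n)(x)>0$. If $y$ were not in the orbit of $x$, then $\|hah'\|$ would tend to $0$ for every $a\in A$ as the supports shrink. So $\alpha_n$ is pieced together from countably many Borel restrictions of elements of $\mathcal{S}$, and it preserves $\mu$. Thus $S^{\mathrm{inv}}(C(X))=\{\phi_\mu\}$.

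Suppose now that $\tau\in T(A)$. Then $\tau$ extends $\phi_\mu$. Extend $\tau$ to a state of $\mathcal{B}(\ell^2(\Omega))$, with GNS representation $\pi$ and cyclic vector $\zeta$. The vector state of $\zeta$ is tracial on $\pi(A)''$. Let $p_m\in C(X)$ be the indicator function of $K\cup\{(\xi,n,\eta):n\ge m\}$, and let $p\in\pi(A)''$ be the decreasing limit of the projections $\pi(p_m)$. Then $\|p\zeta\|^2=\mu(K)=\frac12$. As $\ell(g,\cdot)$ is bounded, $p$ commutes with $\pi(u_{\tilde g})$, and $U_g=\pi(u_{\tilde g})p$ is a unitary representation of $V$ on the range of $p$. For $f\in C(\mathcal{C})$, let $M_f$ be the operator on $\ell^2(\Omega)$ that multiplies by $f(\xi)$ at the point $(\xi,n,\eta)$. Then $\sigma(f)=\pi(M_f)p$ is a unital representation on the range of $p$, and
\[
U_g\sigma(f)U_g^*=\sigma(f\circ g^{-1}).
\]

Let $g\in V$ be the identity outside a proper clopen set $Z\subset\mathcal{C}$. Then $U_g-p=\sigma(1_Z)(U_g-p)\sigma(1_Z)$. Choose $h_1,h_2,\ldots\in V$ such that the sets $h_iZ$ are pairwise disjoint. The positive operators $U_{h_i}|U_g-p|^2U_{h_i}^*\in\pi(A)''$ are pairwise orthogonal, have norm at most $4$, and have the same trace. This trace must be zero, so $U_gp\zeta=p\zeta$.

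Hence $f\mapsto2\langle p\zeta|\sigma(f)p\zeta\rangle$ is a probability measure on $\mathcal{C}$ that is invariant under every such $g$. Each of the cylinders $[01]$, $[10]$, $[11]$, $[100]$, $[101]$ can be exchanged with $[00]$ by such an element, so all six have the same mass. Since $[10]=[100]\sqcup[101]$, this mass is zero. The four cylinders of length two cover $\mathcal{C}$, so we have a contradiction.
\end{proof}

\end{document}
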